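# Groups of motions and mechanics: the non-variational laws of point mechanics

Claude

*Autonomous unpublished manuscript*

It is shown that the laws of point mechanics that are invariant under a given Lie algebra of motions, and possess the corresponding conserved quantities, can be classified locally up to Euler–Lagrange expressions. A first obstruction to a Lagrangian is a quadratic form on the algebra, which vanishes whenever the law is defined at a steady motion. When it vanishes, the law is the sum of an Euler–Lagrange expression and an explicit force built from the differential invariants, and neither term has higher order than the law. The least order at which such a law can fail to be variational is then computed exactly, for every algebra, from the orders of its first three differential invariants. For one particle in space and the Galilei or Poincaré group, that order is six.

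**Contents**

1. Introduction
2. Jet bundles
3. Groups of transformations
4. The conserved quantities
5. The classification of the laws of motion
6. Examples
7. Summary

## 1 Introduction

A law of motion that comes from an invariant action has two properties that can be stated without mentioning the action. It is invariant under the group of motions, and each infinitesimal motion produces a conserved quantity. One can ask what other laws have these properties, and how complicated they must be.

Delphenich [**1**] proposed to base point mechanics on a vertical 1-form $\phi$ on a jet bundle, which need not be exact, and on the equation $D^*\phi=0$ defined by the dual of the Spencer operator. The theorem in [**1**, §5.4] singles out the *weakly integrable* states, whose power is a time derivative along every integrable kinematical state, and gives $D^*\phi=0$ as a sufficient condition. It does not determine these states or say when they are more general than the Lagrangian ones. We take "time derivative" to mean the total derivative of a function on the jet bundle. Weak integrability is then the conservation law that belongs to time translation, and the same condition can be imposed for every generator of a group of motions.

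In that form the question is the mechanical case of a problem of Takens [**2**]: do symmetries and their conservation laws force a variational principle? Positive answers are known for second-order scalar equations [**3**], certain polynomial equations [**4**], first-order systems [**5**], and metric field equations up to third order [**6**]. The closest result to ours is Dafinger's [**7**]: a second-order system is variational if its symmetries span the tangent spaces of the space of independent and dependent variables. His thesis also treats scalar ordinary equations up to fourth order. Counterexamples appear in [**5**, **8**], and Navarro and Navarro [**9**] have recently constructed one for metrics out of scalar differential invariants. These results concern a particular low order or a particular class of equations or symmetries.

The purpose of the present study is to treat all orders and all algebras of point transformations together, for one independent variable. We associate with each invariant law that has the required conserved quantities a quadratic form $q$ on the algebra, which we call its *defect*. The defect vanishes for variational laws. It also vanishes for any law that is defined at a steady motion, such as a state of rest when time translation is a symmetry. We then show that, near a regular jet, the laws of order at most $k$ with $q=0$ are precisely

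$$\Delta=E(L)+\Delta_f. \tag{1.1}$$

Here $E(L)$ is a variational law of the same kind, and $f$ is a list of differential invariants that are arbitrary except for explicit bounds on their orders.

Let $o_1\le o_2\le o_3$ be the orders of the first three independent differential invariants. It follows from (1.1) that the least order of a non-variational law with $q=0$ is exactly

$$N=\begin{cases}2o_2, & \text{if } o_1<o_2=o_3,\\ 2o_2+1, & \text{otherwise.}\end{cases} \tag{1.2}$$

The transitivity hypothesis of [**7**] corresponds to $o_1\ge1$, which gives $N\ge3$. For the Galilei group acting on one particle in space, (1.2) raises the range of guaranteed variationality from order two to order five, and (1.1) lists all of the exceptions of order six.

Several ingredients come from earlier work. The forces $\Delta_f$ are the one-dimensional form of the construction in [**9**]. The reduction of variational calculus to differential invariants is developed in [**10**–**12**]. The defect is the symmetric part of Souriau's cocycle [**13**], and it is analogous to the obstruction to gauging a Wess–Zumino term [**14**]. To our knowledge, the role of the defect in Takens' problem, the classification with control of the order, and formula (1.2) are new.

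In sections 2 and 3 we collect what is needed about jets and group actions. Section 4 introduces the defect, section 5 derives the classification, and section 6 applies it to the usual groups of physical motions.

## 2 Jet bundles

The facts in this section are standard (cf. [**15**, **16**]). We derive them in the form in which they will be used.

### 2.1 Contact forms

Let $M$ be an $n$-dimensional configuration manifold. Let $J^k$ be the bundle of $k$-jets of curves in $M$, with coordinates $(t,x^i_a)$, $0\le a\le k$, and let $J^{-1}$ be the time axis. A function has *order* at most $k$ if it is defined on $J^k$. All functions and forms are smooth and of finite order. Unless a domain is named, they are germs at a point $z\in J^\infty$.

The total derivative and the contact forms are

$$D=\frac{\partial}{\partial t}+x^i_{a+1}\frac{\partial}{\partial x^i_a},\qquad \theta^i_a=dx^i_a-x^i_{a+1}\,dt,\qquad \theta^i=\theta^i_0. \tag{2.1}$$

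Thus $D$ does not denote the Spencer operator here. The module of 1-forms that annihilate $D$ will be called $\mathcal C$, and $\mathcal C^k$ is the submodule spanned by the $\theta^i_a$ with $a\le k$.

The $p$-forms annihilated by $\iota_D$ make up $\Lambda^p\mathcal C$. On them, the Lie derivative along $D$ equals $\iota_Dd$. We denote it by $D$ again, so that $D\theta^i_a=\theta^i_{a+1}$.

Represent $\theta^{i_1}_{a_1}\otimes\cdots\otimes\theta^{i_p}_{a_p}$ by the monomial $\xi_1^{a_1}\cdots\xi_p^{a_p}$. On the terms of highest degree, $D$ acts as multiplication by $\xi_1+\cdots+\xi_p$. Hence

$$D \text{ is injective on } \Lambda^p\mathcal C \text{ for } p\ge1. \tag{2.2}$$

In particular, if a function satisfies $Dg=0$, then $dg\in\mathcal C$ and $D(dg)=0$, so $g$ is constant.

### 2.2 Dynamical states and laws of motion

A *dynamical state* is an element $\phi=\phi^a_i\theta^i_a$ of $\mathcal C$, which is the same thing as a vertical 1-form. Integration by parts gives a unique decomposition

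$$\phi=\Delta_i\theta^i+D\chi,\qquad \chi\in\mathcal C,\qquad \Delta_i=\sum_a(-D)^a\phi^a_i. \tag{2.3}$$

We call $\Delta=(\Delta_i)$ the *law* of $\phi$. For $\phi=F_i\theta^i+p_i\theta^i_1$ it is $F_i-Dp_i$, which is the expression $D^*\phi$ of [**1**].

If $\Delta$ has order at most $k$, its *symbol* in order $k$ is $\sigma_{ij}=\partial\Delta_i/\partial x^j_k$. Symbols are computed from the rule $\partial(D^ag)/\partial x^j_{r+a}=\partial g/\partial x^j_r$, which holds when $g$ has order at most $r$.

Any 2-form $\alpha$ defines a state $\alpha(\cdot,D)$ and therefore a law, which we denote by $[\alpha]$. By (2.3),

$$[\alpha]=0\iff \alpha\in d\mathcal C+\Lambda^2\mathcal C. \tag{2.4}$$

Every law has the *standard representative* $\Delta_i\theta^i\wedge dt$.

### 2.3 Calculus of variations

If $\lambda$ is a 1-form, then $[d\lambda]$ is the Euler–Lagrange expression $E(L)$ of $L=\lambda(D)$. Such laws are called *variational*. Put

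$$h_\alpha=\iota_Dd\alpha\in\Lambda^2\mathcal C.$$

Adding $d\chi+\gamma$ to $\alpha$, with $\chi\in\mathcal C$ and $\gamma\in\Lambda^2\mathcal C$, adds $D\gamma$ to $h_\alpha$. Moreover,

$$[\alpha]\text{ is variational}\iff h_\alpha\in D\Lambda^2\mathcal C. \tag{2.5}$$

Necessity follows from (2.4). Conversely, if $h_\alpha=D\gamma$, then $d(\alpha-\gamma)$ is a closed element of $\Lambda^3\mathcal C$. It vanishes by (2.2), and the Poincaré lemma applies.

We also use the classical Helmholtz criterion [**15**, §5.4]: a law is locally variational if and only if its linearization is formally self-adjoint.

Let $\partial_i=\partial/\partial x^i_r$. If $L$ has order at most $r$, then $E(L)$ has order at most $2r$. If $\rho$ is a 2-form on $J^r$, then $[\rho]$ has order at most $2r+1$. The respective symbols are

$$(-1)^r\,\partial_i\partial_jL,\qquad (-1)^r\rho(\partial_i,\partial_j). \tag{2.6}$$

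If the first symbol vanishes and $r\ge1$, then $L$ is affine in $x_r$, so $L=\lambda(D)$ for a 1-form $\lambda$ on $J^{r-1}$. If the second vanishes for $\rho=d\lambda$, then $\lambda$ is closed along the fibres of $J^r\to J^{r-1}$. After subtracting an exact form, $\lambda$ vanishes on these fibres, and $\lambda(D)$ has order at most $r$. Alternating the two steps gives:

**(V)** A variational law of order at most $2r$ is $E(L)$ with $L$ of order at most $r$. One of order at most $2r+1$ is $[d\lambda]$ with $\lambda$ a 1-form on $J^r$.

## 3 Groups of transformations

### 3.1 Admissible laws

Let $\mathfrak g$ be a Lie algebra of vector fields $X=\tau\,\partial_t+\xi^i\,\partial/\partial x^i$ on $\mathbb R\times M$. It may have infinite dimension, and $\tau$ may depend on $x$. We use the same letter for $X$ and its prolongation, and put $Q^i=\xi^i-\tau\dot x^i$. The prolongation formulas are

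$$\theta^i_a(X)=D^aQ^i,\qquad [X,D]=-(D\tau)D,\qquad \mathrm L_X\theta^i=\frac{\partial Q^i}{\partial x^j}\theta^j. \tag{3.1}$$

Consequently $\mathrm L_X$ preserves $\mathcal C$, and $\iota_X$ commutes with $D$ on $\Lambda^p\mathcal C$.

We call $\Delta=[\alpha]$ *admissible* if, for every $X\in\mathfrak g$, it is invariant and has a local conserved quantity $J_X$:

$$[\mathrm L_X\alpha]=0,\qquad Q^i\Delta_i=DJ_X. \tag{3.2}$$

These are the hypotheses of Takens' problem. The first is independent of the representative, by (2.4). The second says that $\alpha(X,D)$ is a total derivative, for any representative. For $X=\partial_t$ it is weak integrability.

For the standard representative and $\phi=\Delta_i\theta^i$, the form $(\mathrm L_X\alpha)(\cdot,D)$ equals $\mathrm L_X\phi+(D\tau)\phi$. This is a combination of the $\theta^i$ alone, so invariance means

$$\mathrm L_X\phi+(D\tau)\phi=0,\qquad\text{that is,}\qquad \iota_D\mathrm L_X\alpha=0. \tag{3.3}$$

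### 3.2 Differential invariants

An *invariant* is a function annihilated by $\mathfrak g$. We call $z\in J^\infty$ *regular* if:

*i*) on each $J^k$, $k\ge0$, the algebra spans a distribution of constant rank near the projection of $z$;

*ii*) either every $\tau$ vanishes near $z$, or some $\tau$ is nonzero at $z$;

*iii*) if there are nonconstant invariants, then one of them of least order, say $y$, has $Dy(z)\neq0$.

Regular points are dense, by Baire's theorem and the last remark of §2.1. We work at such a point.

Let $o_j$ be the least $k\ge-1$ for which there are $j$ independent invariants of order at most $k$, and write $s=o_1$. Thus $s=-1$ when $t$ is invariant. We assume that there are at least two independent invariants, as is always true when $\dim\mathfrak g<\infty$. The remaining case is settled in §5.1. By the minimality of $s$ and by *i*) and *ii*):

**(T)** If $s\ge0$, no nonzero covector pulled back from $J^{s-1}$ annihilates $\mathfrak g$.

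The derivation $\nabla=(Dy)^{-1}D$ commutes with $\mathfrak g$. For an invariant $I$, the contact form

$$\eta_I=dI-(\nabla I)\,dy$$

is invariant, annihilates $\mathfrak g$, and satisfies $\nabla\eta_I=\eta_{\nabla I}$. Let $\mathcal B$ be the module of all contact forms that annihilate $\mathfrak g$. If $y,I^1,\dots,I^p$ is a complete system of independent invariants on $J^k$, then by Frobenius' theorem the $\eta_{I^j}$ form a basis of $\mathcal B\cap\mathcal C^k$ at each point.

We build such systems successively for $k\ge\max(s,0)$. The forms $\eta_I$ added at stage $k$ are independent modulo $\mathcal C^{k-1}$. Otherwise, a nontrivial combination of them would lie in $\mathcal B\cap\mathcal C^{k-1}$, which is spanned by the earlier forms and is zero at the first stage.

Applying $\nabla$ divides the leading coefficients of these forms by $Dy$. Hence the derivatives of the invariants added at stage $k$ can be included among those added at stage $k+1$.

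In this way we obtain invariants $u^1,\dots,u^m$, with $1\le m\le n$, of orders $\nu_1\le\cdots\le\nu_m$. Write $u^\mu_a=\nabla^au^\mu$ and $\eta^\mu_a=du^\mu_a-u^\mu_{a+1}dy$. Then:

**(I)** The functions $y$ and $u^\mu_a$, $\nu_\mu+a\le k$, are a complete system of independent invariants on $J^k$. The $\eta^\mu_a$ are a basis of $\mathcal B$, and

$$\eta^\mu_a\equiv(Dy)^{-a}S^\mu_i\,\theta^i_{\nu_\mu+a}\pmod{\mathcal C^{\nu_\mu+a-1}},\qquad \operatorname{rank}(S^\mu_i)=m. \tag{3.4}$$

In particular, with $\nu_2=\infty$ when $m=1$,

$$o_2=\nu_1,\qquad o_3=\min(\nu_1+1,\nu_2). \tag{3.5}$$

The functions $(y,u^\mu_a)$ are coordinates on a *reduced* jet space of curves $u(y)$, whose total derivative is $\nabla$. The forms on that space are the *basic* forms, namely those annihilated by every $\iota_X$ and $\mathrm L_X$. The word "order" will always refer to the original jet bundle.

### 3.3 Reduced forces

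A *reduced force* is a list $f=(f_1,\dots,f_m)$ of invariants. It defines

$$\omega_f=f_\mu\,du^\mu\wedge dy,\qquad \phi_f=\omega_f(\cdot,D)=f_\mu(Dy\,du^\mu-Du^\mu\,dy),\qquad \Delta_f=[\omega_f]. \tag{3.6}$$

The law $\Delta_f$ is admissible because $\omega_f$ is basic. Applying (2.3) and (2.4) in the reduced space shows that the law of any basic 2-form is some $\Delta_f$. In particular, for an invariant $F$,

$$E(F\,Dy)=\Delta_{e(F)},\qquad e_\mu(F)=\sum_a(-\nabla)^a\frac{\partial F}{\partial u^\mu_a}. \tag{3.7}$$

Conversely, suppose that $\Delta_f$ is variational. By (2.5), $\iota_\nabla d\omega_f=\nabla\gamma$ for some $\gamma\in\Lambda^2\mathcal C$. The left side is basic, and $\iota_X$ and $\mathrm L_X$ commute with $\nabla$. Thus $\gamma$ is basic by (2.2), and (2.5) applies in the reduced space. Hence

$$\Delta_f\text{ is variational}\iff f=e(F)\text{ for some invariant }F. \tag{3.8}$$

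For $k\ge2s+1$, we say that $f$ has **type $k$** if

$$\operatorname{ord}f_\mu\le k-\nu_\mu\ \text{ when }2\nu_\mu\le k,\qquad f_\mu=0\ \text{ when }2\nu_\mu>k. \tag{3.9}$$

For $k\le2s$, only $f=0$ has type $k$. Every $f$ has type $k$ for all large $k$.

Expanding (3.6) gives

$$\phi_f=\sum_\mu\sum_{a\le\nu_\mu}f_\mu C^{\mu a}_i\theta^i_a,\qquad C^{\mu a}_i=Dy\,\frac{\partial u^\mu}{\partial x^i_a}-Du^\mu\frac{\partial y}{\partial x^i_a}.$$

The second term of $C^{\mu a}_i$ occurs only for $a\le s$. Therefore

$$a+\operatorname{ord}C^{\mu a}_i\le\nu_\mu+\max(\nu_\mu,s+1). \tag{3.10}$$

If $f$ has type $k$ and $f_\mu\ne0$, the right side is at most $k$. It follows from (2.3) that **a force of type $k$ defines a law of order at most $k$**.

Now let $k\ge2s+2$, and define

$$M_{\mu\kappa}=\frac{\partial f_\mu}{\partial u^\kappa_{\,k-\nu_\mu-\nu_\kappa}},$$

which is taken to be zero when the lower index is negative. The symbol of $\Delta_f$ is $\sum(-1)^a\partial(f_\mu C^{\mu a}_i)/\partial x^j_{k-a}$. We have $C^{\mu\nu_\mu}_i=Dy\,S^\mu_i$, and $k-\nu_\mu>s$ whenever $f_\mu\ne0$. The product rule and (3.4) then give

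$$\sigma_{ij}=\sum_{\mu,\kappa}(-1)^{\nu_\mu}(Dy)^{1-k+\nu_\mu+\nu_\kappa}M_{\mu\kappa}S^\mu_iS^\kappa_j+\sum_{2\nu_\mu=k}f_\mu\,\sigma^\mu_{ij}. \tag{3.11}$$

Here $\sigma^\mu$ is the symbol in order $k$ of $[du^\mu\wedge dy]=E(u^\mu Dy)$. It vanishes for $2\nu_\mu<k$ by (3.10), and it is symmetric for $2\nu_\mu=k$ by (2.6). Since $S$ has rank $m$, we conclude:

**(S)** Let $f$ have type $k\ge2s+2$, with $f_\mu=0$ whenever $2\nu_\mu=k$. If $\sigma=0$, then $M=0$, and $f$ has type $k-1$.

## 4 The conserved quantities

### 4.1 The defect

Let $\Delta$ be admissible, and normalize $J_X(z)=0$, so that $J_X$ is linear in $X$. Evaluating (3.3) on $Y\in\mathfrak g$ and using (3.1) gives $D(XJ_Y)=DJ_{[X,Y]}$. Hence

$$c(X,Y)=XJ_Y-J_{[X,Y]} \tag{4.1}$$

is a constant. Expanding $[X,Y]J_Z$ shows that

$$c([X,Y],Z)=c(X,[Y,Z])-c(Y,[X,Z]), \tag{4.2}$$

so $c$ is a 1-cocycle with values in $\mathfrak g^*$. Souriau's cocycle for a symplectic action is skew, but (4.1) need not be. The *defect* of $\Delta$ is the quadratic form

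$$q(X)=c(X,X)=XJ_X. \tag{4.3}$$

It does not depend on the constants of integration, and it is linear in $\Delta$.

The defect can be read off from $h_\alpha$. Suppose that a representative $\alpha$ satisfies $\iota_D\mathrm L_X\alpha=0$ and $\alpha(X,D)=DJ$ for some function $J$. The standard representative does so with $J=J_X$. Then $\zeta_X=\iota_X\alpha-dJ$ belongs to $\mathcal C$, and Cartan's formula gives

$$\iota_Xh_\alpha=D\zeta_X,\qquad \zeta_X(X)=-XJ. \tag{4.4}$$

By (2.2), the first equation determines $\zeta_X$. A change of representative adds some $D\gamma$ to $h_\alpha$ and adds $\iota_X\gamma$ to $\zeta_X$, which leaves $\zeta_X(X)$ unchanged. Thus, for every representative,

$$\iota_Xh_\alpha=D\zeta_X,\qquad q(X)=-\zeta_X(X). \tag{4.5}$$

A variational law has a representative with $h_\alpha=0$, and $\Delta_f$ has one with $\iota_Xh_\alpha=0$. In both cases $q=0$.

### 4.2 Steady motions

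A *steady motion* is an integral curve of some $X_0\in\mathfrak g$ along which $\tau\neq0$. It need not solve the equations of motion. Examples are rest, uniform translation and uniform rotation, when $\mathfrak g$ contains their generators.

Let $\Delta$ be admissible on a connected open set $U\subset J^k$ that contains the $k$-jet of a steady motion at some instant. The number $q(X)$ is the same over all of $U$.

Along the steady motion, the characteristic $Q$ of $X_0$ vanishes identically. By (3.1), $X_0=\tau D$ at its jets, so

$$q(X_0)=\tau\,DJ_{X_0}=\tau\,Q^i\Delta_i=0.$$

For any $Y\in\mathfrak g$ and small $\epsilon$, the integral curve of $X_0+\epsilon Y$ through the same point is again a steady motion whose $k$-jet lies in $U$. The polynomial $q(X_0+\epsilon Y)$ therefore vanishes for small $\epsilon$, and so $q(Y)=0$.

### 4.3 The defects that occur

Suppose that $\mathfrak g$ has finite dimension and acts locally freely on some $J^r$ near $z$. Choose a cross-section to the orbits. Let $\vartheta$ be the $\mathfrak g$-valued 1-form that vanishes on the translates of the cross-section and satisfies $\vartheta(X)=X$. Then $\mathrm L_X\vartheta=-[X,\vartheta]$.

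Given any cocycle $c$, consider the equations

$$X\Theta_Y=\Theta_{[X,Y]}+c(X,Y)$$

for a $\mathfrak g^*$-valued function $\Theta$. Their integrability condition is (4.2), so they have a local solution. The form

$$\alpha=\langle\nabla\Theta,\vartheta\rangle\wedge dy$$

satisfies $\mathrm L_X\alpha=0$ and $\alpha(X,D)=D\Theta_X$. Its law is therefore admissible. By (4.4) and (4.5), its defect is $X\Theta_X=c(X,X)$.

Finally, if $\mathfrak g$ is finite-dimensional and semisimple, Whitehead's lemma says that every cocycle is a linear function of $[X,Y]$, and is therefore skew. We have proved:

**Theorem 1:**

*a. The defect vanishes for every admissible variational law and for every $\Delta_f$.*

*b. It vanishes for every admissible law on a connected open set that contains the jet of a steady motion. It vanishes for all admissible laws if $\mathfrak g$ is finite-dimensional and semisimple.*

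*c. If $\mathfrak g$ is finite-dimensional and acts locally freely on some $J^r$ near a regular point, then the defects that occur there are exactly the forms $c(X,X)$ with $c$ a cocycle.*

## 5 The classification of the laws of motion

We first show that a law without defect is of the form (1.1), and then that $f$ can be chosen with the same type as the order of the law.

### 5.1 Descent to the invariants

Let $\Delta=[\alpha]$ be admissible with $q=0$. Integrating by parts in the second tensor factor gives

$$h_\alpha=DT+R_i\otimes\theta^i,\qquad T\in\mathcal C\otimes\mathcal C,\quad R_i\in\mathcal C.$$

Contract the first factor with $X$ and compare with (4.5). The uniqueness in (2.3) shows that $\zeta_X=T(X,\cdot)$. Since $q=0$, the form $T$ is skew on $\mathfrak g$.

Choose $r$ with $T\in\mathcal C^r\otimes\mathcal C^r$, and regard $T$ as a bilinear form on the bundle dual to $\mathcal C^r$. In that bundle, $\mathfrak g$ spans the subbundle annihilated by $\mathcal B\cap\mathcal C^r$. Let $\pi$ be a projection onto this subbundle, and put

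$$\gamma(v,w)=T(\pi v,w)-T(\pi w,v)-T(\pi v,\pi w). \tag{5.1}$$

Then $\gamma\in\Lambda^2\mathcal C$ and $\iota_X\gamma=\zeta_X$. After replacing $\alpha$ by $\alpha-\gamma$, we have $\iota_Xh_\alpha=0$ for all $X$. That is,

$$\beta=\iota_\nabla d\alpha\in\Lambda^2\mathcal B. \tag{5.2}$$

If there are fewer than two independent invariants, then $\mathcal B=0$. The same argument then gives $h_\alpha=0$, so the law is variational. We put $N=\infty$ in that case.

It remains to make $d\alpha$ basic. Let $P$ be the real vector space spanned by the forms $\eta^\mu_a\wedge\eta^\kappa_b$, graded by $a+b$. The operator $\nabla$ maps $P$ injectively into itself and raises the degree by one.

Choose a graded complement to $\nabla P$ in $P$, and let $\mathcal K$ be the module that it generates. For a function $g$ and $p\in P$, we have $\nabla(gp)=g\nabla p+(\nabla g)p$. Induction on the highest degree then gives

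$$\Lambda^2\mathcal B=\mathcal K\oplus\nabla\Lambda^2\mathcal B. \tag{5.3}$$

Subtracting an element of $\Lambda^2\mathcal B$ from $\alpha$, we may assume that $\beta\in\mathcal K$. Since $\mathrm L_X$ annihilates $P$, we also have $\mathrm L_X\beta\in\mathcal K$.

Put $\Omega=d\alpha$. By (5.2), $\iota_X\Omega$ belongs to $\Lambda^2\mathcal C$, and

$$\mathrm L_X\beta=\iota_\nabla\,d\,\iota_X\Omega=\nabla(\iota_X\Omega).$$

The left side is annihilated by every $\iota_Y$, so (2.2) shows that $\iota_X\Omega\in\Lambda^2\mathcal B$. The sum (5.3) is direct, so $\iota_X\Omega=0$.

Thus $\Omega$ is a closed basic form. The Poincaré lemma in the reduced space gives $\Omega=d\omega$ with $\omega$ basic, and then $\alpha=\omega+d\lambda$ for some 1-form $\lambda$. By §3.3,

$$\Delta=E(L)+\Delta_f \tag{5.4}$$

for some $L$ and $f$.

### 5.2 Reduction of the order

Suppose that the law in (5.4) has order at most $k\ge0$, while $f$ has type $K>k$. We show that subtracting a suitable $e(F)$ lowers the type to $K-1$. By (3.7), such a subtraction changes only $L$.

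If $K\le2s$, then $f=0$ and there is nothing to prove. Otherwise, let $\sigma$ be the symbol of $\Delta_f$ in order $K$. It is also the symbol of $\Delta_f-\Delta$, which is a *variational* law of order at most $K$. Hence (V) and (2.6) apply to it.

Put $r=\lfloor K/2\rfloor$ and $\partial_i=\partial/\partial x^i_r$. A *fibre* will mean a fibre of $J^r\to J^{r-1}$. When $r>s$, write

$$w^\mu=u^\mu_{r-\nu_\mu}\quad(\nu_\mu\le r),\qquad \widetilde M_{\mu\kappa}=(-1)^{r-\nu_\mu}M_{\mu\kappa},$$

where $M$ is formed with $K$ in place of $k$. By (3.4),

$$\partial_iw^\mu=(Dy)^{\nu_\mu-r}S^\mu_i.$$

So the $w^\mu$ are independent on each fibre. All other members of the system (I) on $J^r$ are constant on the fibres. There are three cases.

**Case 1: $K=2r+1$ and $r>s$.**

Here $\sigma_{ij}=(-1)^rd\lambda(\partial_i,\partial_j)$ for a 1-form $\lambda$ on $J^r$. In particular, $\sigma$ is skew. Since $M_{\mu\kappa}=0$ for $\nu_\mu>r$, (3.11) shows that $M_{\mu\kappa}=0$ for $\nu_\kappa>r$ as well. It then takes the form

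$$d\lambda(\partial_i,\partial_j)=\widetilde M_{\mu\kappa}\,\partial_iw^\mu\,\partial_jw^\kappa. \tag{5.5}$$

Consequently $\widetilde M$ is a skew matrix of invariants of order at most $r$. The form $\tfrac12\widetilde M_{\mu\kappa}dw^\mu\wedge dw^\kappa$ is closed on the fibres, and hence closed with respect to the variables $w$.

By the Poincaré lemma with parameters, it is the $w$-differential of a form $\lambda'=a_\mu dw^\mu$, whose coefficients are invariants of order at most $r$. Let $F=\lambda'(\nabla)$.

The force $e(F)$ is obtained by integrating $d\lambda'(\cdot,\nabla)$ by parts. That form is a combination of the $\eta^\mu_a$ with $\nu_\mu+a\le r$, with coefficients of order at most $r+1$. Hence $e(F)$ has type $K$. By (2.6) and (5.5), its law $[d\lambda']$ has symbol $\sigma$. By (S), $f-e(F)$ has type $K-1$.

**Case 2: $K=2r$ and $r>s$.**

Here $\sigma$ is symmetric, so (3.11) shows that $\widetilde M$ is symmetric. In particular, $\partial f_\mu/\partial u^\kappa$ is symmetric for $\nu_\mu=\nu_\kappa=r$. There is therefore an invariant $F_0$ of order at most $r$ with

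$$\partial F_0/\partial u^\mu=f_\mu\qquad(\nu_\mu=r).$$

For any invariant $F$ of order at most $r$, the force $e(F)$ has type $2r$, and $e_\mu(F)=\partial F/\partial u^\mu$ when $\nu_\mu=r$. Replace $f$ by $f-e(F_0)$, and recompute $\sigma$ and $M$. Now $f_\mu=0$ for all $\nu_\mu\ge r$.

By symmetry, $M_{\mu\kappa}$ vanishes unless both $\nu_\mu<r$ and $\nu_\kappa<r$. By (V), there is a function $L_0$ of order at most $r$ such that

$$\partial_i\partial_jL_0=Dy\sum_{\nu_\mu,\nu_\kappa<r}\widetilde M_{\mu\kappa}\,\partial_iw^\mu\,\partial_jw^\kappa. \tag{5.6}$$

Thus $\widetilde M$ has order at most $r$.

On a fibre, $\ell=Dy$ is a nonvanishing affine function. For $\nu_\mu<r$, the function $w^\mu=Du^\mu_{r-1-\nu_\mu}/Dy$ is an affine function divided by $\ell$. Extend these $w^\mu$ to coordinates $\bar x^1,\dots,\bar x^n$ on the fibre, all of the same form. This is possible because the differentials of $1/\ell$ and the $x^i_r/\ell$ span the cotangent space of the fibre.

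Since $\partial_i\partial_j(\ell\bar x^A)=0$, the chain rule gives, for every function $G$,

$$\partial_i\partial_j(\ell G)=\ell\,\frac{\partial^2G}{\partial\bar x^A\partial\bar x^B}\,\partial_i\bar x^A\,\partial_j\bar x^B. \tag{5.7}$$

Apply this to $G=L_0/\ell$. By (5.6), the Hessian of $G$ in the coordinates $\bar x$ is $\widetilde M$, bordered by zeros. The symmetry of third derivatives has two consequences. On each fibre, $\widetilde M$ depends only on the $w^\mu$ with $\nu_\mu<r$. Moreover, its first derivatives with respect to these variables are totally symmetric.

Since all of the $w^\mu$ are independent on the fibres, the invariant $\widetilde M$ does not involve the $u^\mu$ with $\nu_\mu=r$. Integrating twice, we obtain an invariant $F$ of order at most $r$ that does not involve them either, with

$$\frac{\partial^2F}{\partial w^\mu\,\partial w^\kappa}=\widetilde M_{\mu\kappa}.$$

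By (5.7) and (2.6), $\Delta_{e(F)}=E(F\,Dy)$ has symbol $\sigma$. Also $e_\mu(F)=0$ for $\nu_\mu=r$. By (S), $f-e(F)$ has type $K-1$.

**Case 3: $K=2s+1$, so that $r=s\ge0$.**

We show that $\Delta_f$ is itself variational. By (3.8), $f$ can then be replaced by zero.

Let the $I^A$ be $y$ and the $u^\mu$ with $\nu_\mu=s$. By (T), the rows $(\partial_iI^A)$ are independent. By (3.6) and (3.9),

$$\phi_f=P_A\,dI^A,\qquad P_A\,DI^A=0,$$

where the $P_A$ have order at most $s+1$ and the $P_A/Dy$ are invariants. Computing the symbol directly and using (V), we find a 1-form $\lambda$ on $J^s$ such that

$$\partial_iI^A\,\frac{\partial P_A}{\partial x^j_{s+1}}=d\lambda(\partial_i,\partial_j). \tag{5.8}$$

The right side is skew and has order at most $s$. It therefore equals $\rho_{AB}\,\partial_iI^A\,\partial_jI^B$ for a skew matrix $\rho_{AB}$ of order at most $s$. Integrating (5.8) gives

$$P_A=\rho_{AB}\,DI^B+p_A,\qquad \operatorname{ord}p_A\le s.$$

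Then $p_A\,DI^A=0$, and differentiation with respect to $x_{s+1}$ gives $p_A=0$.

Applying $X\in\mathfrak g$ to $P_A/Dy=\rho_{AB}\nabla I^B$ gives $(X\rho_{AB})\,DI^B=0$. The same differentiation gives $X\rho_{AB}=0$.

Hence $\rho=\tfrac12\rho_{AB}\,dI^A\wedge dI^B$ is a 2-form in the variables $I^A$, and $\rho(\cdot,D)=\phi_f$. On each fibre it agrees with $d\lambda$, so $d\rho$ vanishes on the fibres. The fibres map submersively to the space of the $I^A$, so $d\rho=0$. Thus $\Delta_f=[\rho]$ is variational.

Repeating these steps, we reach a force of type $k$. The law $E(L)=\Delta-\Delta_f$ is then admissible and has order at most $k$.

### 5.3 The order at which exactness fails

It remains to find the least $k$ for which some force of type $k$ is not of the form $e(F)$. Let $N$ be defined by (1.2).

A nonzero force of type $k$ requires $k\ge\max(2\nu_1,2s+1)$, while $N\le2\nu_1+1$. For $k<N$, this leaves only the possibility

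$$k=2\nu_1,\qquad o_1<o_2<o_3.$$

In that case $f=(f_1(y,u^1),0,\dots,0)$, which is $e(F)$ for $F=\int f_1\,du^1$.

On the other hand, let $I$ be an invariant of order $o_3$ that is independent of $y$ and $u^1$, and put

$$f=(I,0,\dots,0). \tag{5.9}$$

By (1.2) and (3.5), this force has type $N$. Also by (3.5), $I$ can involve only $y$, $u^1$, $u^1_1$, and the undifferentiated $u^\kappa$. Self-adjointness of the linearization of $f$ would require

$$\partial I/\partial u^1_1=0,\qquad \partial I/\partial u^\kappa=0\quad(\kappa\ge2).$$

This contradicts the independence of $I$ from $y$ and $u^1$. Combining these results with Theorem 1 and (3.8) gives the main theorem.

**Theorem 2:** *Let $\mathfrak g$ be any Lie algebra of vector fields on $\mathbb R\times M$, and consider germs at a regular point.*

*a. The admissible laws of order at most $k$ with vanishing defect are exactly the sums $E(L)+\Delta_f$, where $E(L)$ is admissible of order at most $k$ and $f$ has type $k$. Such a sum is variational if and only if $f=e(F)$ for an invariant $F$.*

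*b. An admissible law of order less than $N$ is variational if and only if its defect vanishes.*

*c. If $N<\infty$, there is a non-variational admissible law of order exactly $N$ with vanishing defect.*

By linearity, two admissible laws of order less than $N$ with the same defect differ by a variational law. When $\dim\mathfrak g<\infty$, the laws below order $N$ therefore form a finite-dimensional space modulo variational ones. At order $N$, arbitrary functions appear.

### 5.4 Laws that are defined on a whole domain

The Helmholtz conditions are identities between smooth functions. If they hold at a dense set of points, they hold everywhere, including the points that are not regular.

Next, suppose that $I^1,I^2,I^3$ are invariants of orders $o_1,o_2,o_3$ that are smooth on a whole domain. Then

$$[\,I^3\,dI^2\wedge dI^1\,] \tag{5.10}$$

is an admissible law on that domain. The estimate (3.10) does not use regularity, so this law has order at most $N$. Near a regular point where the three invariants are independent and $DI^1\ne0$, we may take $y=I^1$ and $u^1=I^2$. There (5.10) is the law of (5.9). Together with Theorem 1b, this gives:

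**Theorem 3:** *Let $U\subset J^k$ be open and connected. Assume that $o_1,o_2,o_3$ take the same values at a dense set of regular points over $U$.*

*a. Suppose that $U$ contains the jet of a steady motion, or that $\mathfrak g$ is finite-dimensional and semisimple. If $k<N$, then every admissible law on $U$ of order at most $k$ is variational near each point of $U$.*

*b. Suppose that $k=N$, and that there are three invariants of orders $o_1,o_2,o_3$ that are smooth on $U$ and independent somewhere. Then (5.10) is an admissible law on $U$ that is not locally variational.*

## 6 Examples

### 6.1 Translational motion

For $\mathfrak g=\mathbb R\,\partial_t$, the admissible laws are the autonomous weakly integrable ones of [**1**]. A state of rest is a steady motion. Theorem 2a therefore describes, near any jet with nonzero velocity, all such laws whose connected domain contains a state of rest.

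For $n\ge2$ one has $o_1=o_2=0$ and $N=1$. For $n=1$ the orders are $(0,1,2)$ and $N=3$. In that case (5.10) gives, up to sign, $\dot x\dddot x+2\ddot x^2$, whose power is $D(\dot x^2\ddot x)$.

For spatial translations alone there are no steady motions, and a defect can occur. The law

$$\Delta_i=m\ddot x^i+b\dot x^i=D(m\dot x^i+bx^i)$$

has $q(\xi)=b|\xi|^2$. The defect is thus the coefficient of viscous drag.

For both translations and $n=1$, the orders are $(1,2,3)$, so $N=5$. The third-order law $D(1/\ddot x)$ is admissible, since

$$-\dot x\,D(1/\ddot x)=D(t-\dot x/\ddot x).$$

It has $q(\partial_t)=1$, and it is singular at every steady motion. Thus the hypothesis on the domain in Theorem 3a cannot be dropped.

### 6.2 Rotational and Galilean motion

For a rigid body, take $M=SO(3)$, and let $\mathfrak g$ consist of the spatial rotations and time translation. The first invariants are the three components of the body angular velocity. The orders are $(1,1,1)$, so $N=3$.

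Now let the Galilei algebra act on one particle in $\mathbb R^n$, $n\ge2$. It is transitive on $J^1$, and its isotropy algebra rotates the higher derivatives. The invariants of order at most three are functions of

$$y=\tfrac12|\ddot x|^2,\qquad v=Dy=\ddot x\cdot\dddot x,\qquad w=|\dddot x|^2.$$

The orders are $(2,3,3)$, so $N=6$. Hence **every Galilei-invariant law of order at most five that is defined on all jets, and has the conserved quantities associated with translations, rotations and boosts, is locally variational.**

A force of type six has two components, which are functions of $(y,v,w)$. Subtracting some $e(F)$ removes the second, leaving $\omega_f=f_1\,dv\wedge dy$. With $\chi=\ddot x\cdot\theta_2$, the state is

$$\phi_f=f_1\,(v\,D\chi-Dv\,\chi).$$

Put $G=-f_1v^2$ and integrate by parts. Near a regular jet, every admissible law of order at most six with vanishing defect is then

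$$\Delta=E(L)+D^2\!\left(\frac{DG}{v}\,\ddot x\right),\qquad G=G(y,v,w). \tag{6.1}$$

It is variational exactly when $\partial G/\partial w=0$.

Taking $G=\epsilon v^2w$ gives the polynomial law

$$m\ddot x+\epsilon\,D^2\big[(2w\dot v+v\dot w)\,\ddot x\big]=0. \tag{6.2}$$

This example can be checked directly. Two integrations by parts show that the power of the second term is $\epsilon D(v^2w)$, up to a total derivative. The same integrations give the other conservation laws. The symbol in order six is

$$2\epsilon\,\ddot x^i\,(w\,\ddot x^j+v\,\dddot x^j),$$

which is not symmetric.

For two bodies in space, let $\mathbf r$ be their relative position and $r=|\mathbf r|$. The first invariants are $r$, $\dot r$ and $|\dot{\mathbf r}|^2$, so the orders are $(0,1,1)$ and $N=2$. The same calculation applies, with $\chi=dr-\dot r\,dt$. Near a regular jet, every admissible second-order law without defect is a variational law plus a pair of equal and opposite central forces of magnitude

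$$\frac1{\dot r}\,D\,G(r,\dot r,|\dot{\mathbf r}|^2). \tag{6.3}$$

The sum is variational exactly when $G$ does not depend on its last argument. Weber's electrodynamic force is an example of this variational case.

### 6.3 Lorentz transformations

Let the Poincaré algebra act on the timelike jets of one particle in $1+n$ dimensions, $n\ge2$. It is transitive on timelike 1-jets. In the rest frame, the isotropy algebra rotates the higher derivatives, just as in the Galilean case. The orders are again $(2,3,3)$, and $N=6$.

Let $A$ be the acceleration vector with respect to proper time, and let a prime denote the proper time derivative. Then

$$I^1=\tfrac12\langle A,A\rangle,\qquad I^2=(I^1)',\qquad I^3=\langle A',A'\rangle$$

are smooth on all timelike jets and generically independent. Both parts of Theorem 3 apply. Every admissible law on the timelike jets of order at most five is locally variational, and (5.10) is a sixth-order law that is not.

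For $n=1$, in either the Galilean or the Lorentzian case, the orders are $(2,3,4)$ and $N=7$.

## 7 Summary

The results can be collected as follows.

1. An invariant law with the corresponding conserved quantities has a defect $q(X)=XJ_X$, which obstructs a Lagrangian. The defect vanishes if the connected domain of the law contains a steady motion, or if the algebra is finite-dimensional and semisimple.

2. Near a regular jet, the laws of order at most $k$ without defect are exactly the sums of an admissible variational law of order at most $k$ and the law of a reduced force of type $k$.

3. All such laws are variational if and only if $k<N$. Here $N=2o_2$ when $o_1<o_2=o_3$, and $N=2o_2+1$ otherwise.

4. For one particle in space, Galilei or Poincaré invariance and the ten conservation laws force a law that is defined at rest to be locally variational through order five. This fails at order six.

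Two questions are not settled here. We have determined which nonzero defects occur for locally free actions, but not the least order at which each of them appears. Also, as is usual in Takens' problem, "variational" refers to the law as it is written, and we have not considered whether a multiplier could make it variational.
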